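\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\E}{\mathbb{E}}

\title{\textbf{Unsplittable Transshipments with Logarithmic Deviation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unsplittable transshipment meets given supplies and demands with at most one path per source--sink pair. Debgupta, Morell, and Skutella (2026) round any transshipment~$x$ to an unsplittable one that exceeds~$x$ on each arc by less than the maximum demand~$d_{\max}$. Their theorem controls neither the cost nor the decrease of flow. We control both, at the price of a logarithmic factor. In every acyclic digraph with $m$~arcs and arbitrary arc costs~$c$, we compute in polynomial time an unsplittable transshipment~$y$ with $c^\top y\le c^\top x$ and $|y_a-x_a|=O(d_{\max}\log m)$ for all arcs~$a$. For a single source and $k$~sinks the deviation is $O(d_{\max}\log k)$, whatever the size of the digraph. Thus the recently refuted conjectures of Goemans and of Morell and Skutella hold up to a logarithmic factor. Earlier bounds for general digraphs grow polynomially with~$x_a/d_{\max}$.
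\end{abstract}

\section{Introduction}

Network flows are easy to optimize as long as flow may be divided freely. When shipments must stay on single paths, even feasibility becomes NP-hard. Since the work of Kleinberg~\cite{Kle96}, the standard approach has been to compute a fractional flow and round it. The central question is how closely the rounded flow can follow the fractional one, both arc by arc and in cost.

\paragraph{Unsplittable transshipments.}
Let $D=(V,A)$ be a digraph and let $b\colon V\to\mathbb{R}$ sum to zero. The vertices with $b(v)>0$ form the set~$S^+$ of \emph{sources}, and those with $b(v)<0$ form the set~$S^-$ of \emph{sinks}. The \emph{demand} of a sink~$t$ is~$|b(t)|$. We write $d_{\max}$ for the largest demand and $d_{\tot}$ for the total demand. A \emph{$b$-transshipment} is a vector $x\in\mathbb{R}^A_{\ge0}$ whose net outflow at each vertex~$v$ is~$b(v)$. It is \emph{unsplittable} if it comes with a decomposition into source--sink paths in which no source--sink pair has two paths.

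Debgupta, Morell, and Skutella~\cite{DMS26} introduced this notion. Their main theorem turns any $b$-transshipment~$x$ into an unsplittable one~$y$ with
\begin{equation}\label{eq:dms}
y_a<x_a+d_{\max}\qquad\text{for all }a\in A.
\end{equation}
This still allows $y$ to be far from~$x$. Suppose that each of $k$~sinks of unit demand receives half of its flow through a common arc and half through an arc of its own. Using only the private arcs satisfies~\eqref{eq:dms}, but the flow on the common arc drops from~$k/2$ to zero. The same authors conjecture that $|y_a-x_a|\le d_{\max}$ can be achieved, and they ask for results with costs.

\paragraph{Single source unsplittable flows.}
For a single source, \eqref{eq:dms} is the theorem of Dinitz, Garg, and Goemans~\cite{DGG99}. Goemans conjectured that this bound can be met without increasing the cost. Morell and Skutella~\cite{MS22} conjectured that $|y_a-x_a|\le d_{\max}$ is achievable in acyclic digraphs. Both conjectures were refuted in 2026, the first by Rybin (see~\cite{GXLL26}) and the second by B\'erczi, Liu, Reis, and Tarnawski~\cite{BLRT26}. The latter counterexample also refutes the conjecture in~\cite{DMS26}. What remains is to determine how large a multiple of~$d_{\max}$ is needed.

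A constant multiple suffices for demands that divide one another~\cite{Sku02,MS22}, for planar digraphs~\cite{TVZ24}, for series-parallel digraphs~\cite{MSW25}, and for certain complete assignment networks~\cite{LR26}. Swamy, Traub, Vargas Koch, and Zenklusen~\cite{STVZ26} show that any two-sided bound extends to costs at twice the deviation.

Much less is known for general digraphs and demands. Skutella~\cite{Sku02} preserves the cost with $y_a\le 2x_a+d_{\max}$, and Morell and Skutella~\cite{MS22} obtain $x_a/2-d_{\max}\le y_a\le 2x_a+d_{\max}$. Randomized rounding~\cite{RT87} deviates by $O(\sqrt{x_ad_{\max}\log|A|}+d_{\max}\log|A|)$. As far as we know, all general bounds that are two-sided or preserve the cost have an error that grows polynomially with~$x_a/d_{\max}$. Bounds of logarithmic order are known for prefix-constrained assignments~\cite{BRS22} and matroid bases~\cite{BLRT26}, but these do not cover general networks.

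\paragraph{Contribution and outline.}
Our main result, Theorem~\ref{thm:main}, holds in every acyclic digraph and for all costs $c\in\mathbb{R}^A$. It gives a deterministic polynomial-time algorithm that turns $x$ into an unsplittable $b$-transshipment~$y$ with
\[
c^\top y\le c^\top x\qquad\text{and}\qquad |y_a-x_a|=O(d_{\max}\log|A|)\quad\text{for all }a\in A.
\]
For a single source, $\log|A|$ improves to $\log(2+d_{\tot}/d_{\max})$, which is $O(\log k)$ for $k\ge2$ sinks. Our upper bound on~$y_a$ is weaker than~\eqref{eq:dms}. The counterexamples above show that some loss is unavoidable for such a statement, but we do not decide whether a constant factor would do.

The main step changes every arc by $O(d_{\max})$ so that a constant fraction of the total demand can be put on single paths \emph{within} the changed flow. What is left is again a nonnegative flow, so the step can be repeated. It needs large supplies. Sources with small supply are therefore set aside, and we show that their flow can be rounded at random with bounded variance on every arc.

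Section~\ref{sec:doubling} reviews rounding by doubling and adapts it to several sources. Section~\ref{sec:extraction} contains the main step. Section~\ref{sec:algorithm} presents the algorithm and proves the theorem, and Section~\ref{sec:conclusion} lists open problems. We make no attempt to optimize constants.

\section{A short review of rounding by doubling}\label{sec:doubling}

\subsection{Conventions}

Throughout, $D$ is acyclic. This is needed for lower bounds, since paths need not be able to reproduce flow on cycles. We scale so that $d_{\max}=1$. We attach a new entering arc to every source and a new leaving arc to every sink, and we move the supply or demand to the new end of that arc. The new arcs have cost zero. The number of arcs, denoted by~$m$ from now on, at most triples. Every source and every sink is now incident with exactly one arc.

A \emph{flow} is a vector $z\in\mathbb{R}^A_{\ge0}$ that obeys conservation outside $S^+\cup S^-$. Its \emph{supplies} and \emph{demands} are its values on the arcs at the sources and sinks. A source or sink is \emph{active} in~$z$ if this value is positive. The \emph{size}~$|z|$ is the total demand of~$z$, and $z_a\le|z|$ for all~$a$. We identify a path with its incidence vector. Every flow is a nonnegative combination of at most~$m$ source--sink paths. If $z'\le z$ are flows, then so is $z-z'$.

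We call a flow~$z'$ a \emph{$\delta$-shift} of a flow~$z$ if it has the same supplies and demands, uses only arcs used by~$z$, and satisfies
\[
\|z'-z\|_\infty\le\delta\qquad\text{and}\qquad c^\top z'\le c^\top z .
\]
The parameters~$\delta$ add up when shifts are applied one after another, or to different summands of a flow.

\subsection{Paths of equal value}

An integral flow with even supplies and demands can be made even on all arcs by sending one unit around cycles of odd arcs. Repeating this while doubling the unit is the classical way to round flows with divisible demands~\cite{KS02,Sku02,MS22}. With several sources we must also repair the parity of the supplies. The next lemma shows that this harms only a few sinks.

\begin{lemma}\label{lem:lanes}
Let $z$ be a flow with at most $p\ge1$ active sources, let $u,\sigma>0$, and suppose that every active sink has demand at least $u+\sigma$. One can compute a $u$-shift~$z'$ of~$z$, a set~$J$ containing all but at most $3pu/\sigma$ active sinks, and a source--$t$ path~$P_t$ for each $t\in J$, such that $u\sum_{t\in J}P_t\le z'$.
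\end{lemma}

\begin{proof}
Let $d_t$ denote the demands of~$z$, and set $\gamma\coloneqq u/2^{\lceil\log_2m\rceil}$. Decompose $z$ into at most $m$~paths and round their values down to multiples of~$\gamma$. This writes $z$ as a multiset~$\mathcal P$ of paths of value~$\gamma$ plus a leftover flow of size at most~$u$. Let the \emph{loss}~$\ell_t$ initially be the leftover demand at~$t$. We maintain that the number of paths in~$\mathcal P$ that end at~$t$ is
\begin{equation}\label{eq:count}
n_t=\lfloor(d_t-\ell_t)/\gamma\rfloor .
\end{equation}
While $\gamma<u$, we perform the following three operations.

First, for each sink with odd~$n_t$, move one of its paths to the leftover.

Second, consider the bipartite multigraph on sources and sinks with one edge per path in~$\mathcal P$. All sinks have even degree, so each component contains an even number of sources of odd degree. Hence there is a forest~$F$ in this graph whose vertices of odd degree are exactly these sources. If $F$ covers $j$~sinks, then $2j\le|F|\le j+p$, and so $|F|\le2p$. Move the paths of~$F$ to the leftover and increase each~$\ell_t$ by $\gamma\deg_F(t)$.

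Third, the integral flow $\sum_{P\in\mathcal P}P$ now has even supplies and demands. Its odd arcs therefore split into arc-disjoint undirected cycles. Send one unit around each cycle, in a direction that does not increase the cost. The resulting flow is even and nonnegative. Replace $\mathcal P$ by a decomposition of half of this flow into unit paths, and double~$\gamma$.

Each pass is a $\gamma$-shift of the total flow. It replaces $n_t$ by $\lfloor n_t/2\rfloor-\deg_F(t)/2$, which preserves~\eqref{eq:count} because $\deg_F(t)$ is even. The values of~$\gamma$ over all passes sum to less than~$u$. We thus end with a $u$-shift, with $\gamma=u$, and with $\sum_t\ell_t\le u+2pu\le3pu$. By~\eqref{eq:count}, every active sink with $\ell_t\le\sigma$ still has a path.
\end{proof}

In our applications $|z|/u=O(|S^-|)$, so $\mathcal P$ has polynomial size.

\section{Routing a constant fraction of the demand}\label{sec:extraction}

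Fix $\varepsilon\coloneqq1/256$. We first treat a flow~$z$ with at most~$p$ active sources and with $k$~active sinks whose demands~$d_t$ all lie in $[(1+\varepsilon)u,(1+2\varepsilon)u]$.

Lemma~\ref{lem:lanes} provides paths of value~$u$, which are slightly too narrow. We would like to apply it with the larger unit $(1+2\varepsilon)u$ instead, but a sink cannot receive more than its demand. The way around this is to treat the last part of each path separately. After a shift, most paths carry their full demand from the last vertex that they share with another path. At such a vertex there is enough flow for one wide path.

\subsection{Description of the extraction procedure}

\paragraph{Step 1: Lanes.}
Apply Lemma~\ref{lem:lanes} with $\sigma=\varepsilon u$. This gives a $u$-shift~$z^1$, a set~$J$ of at least $k-768p$ sinks, and paths~$P_t$ for $t\in J$, which we call \emph{lanes}. Using a path decomposition of the remaining flow, write
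\[
z^1=u\sum_{t\in J}P_t+r+r^\circ,
\]
where the flow~$r$ serves the sinks in~$J$ and $r^\circ$ serves the others. The demand of~$r$ at $t\in J$ is $\rho_t\coloneqq d_t-u\in[\varepsilon u,2\varepsilon u]$.

\paragraph{Step 2: Concentrating the residual demand.}
Let $T$ be a spanning forest of the undirected graph formed by the lanes. Root each of its at most~$p$ trees at a source. List the sinks of each tree in depth-first order, and cut the list into \emph{groups} of eight consecutive sinks, the last group possibly being smaller. Cutting an order into blocks in this way is familiar from the discrepancy of permutations~\cite{Boh90}.

Let $\mathcal R$ be the polytope of all flows~$r'$ that have the same supplies as~$r$, have the same total demand as~$r$ in every group, and satisfy
\[
u\lfloor r_a/u\rfloor\le r'_a\le u\lceil r_a/u\rceil\qquad\text{for all arcs }a.
\]
For $r'\in\mathcal R$ with demands~$\rho'_t$, let $h(r')$ be the signed vector on the arcs of~$T$ with net inflow $\rho_t-\rho'_t$ at each $t\in J$ and zero net inflow at all other vertices. It exists and is unique, because these numbers sum to zero in every tree. Moreover, $h$ is affine in~$r'$ and $h(r)=0$. Choose a vertex~$r'$ of~$\mathcal R$ that minimizes $c^\top(r'+h(r'))$, and set
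\[
z^2\coloneqq u\sum_{t\in J}P_t+h(r')+r'+r^\circ .
\]

Call $t\in J$ \emph{good} if $\rho'_t=0$. As $\rho_t>0$, the group of a good sink~$t$ has another member, so $P_t$ meets another lane. Let $v_t$ be the last vertex of~$P_t$ that lies on another lane, and let $P_{\pi(t)}$ be such a lane. The part of~$P_t$ from $v_t$ to~$t$ is the \emph{tail}~$Q_t$. It is a pendant path of the graph formed by the lanes.

\paragraph{Step 3: Widening.}
The graph on~$J$ with edges $\{t,\pi(t)\}$ has at most one cycle per component, so it is $3$-colorable. Take a color class with the most good sinks, and let $X$ be the set of good sinks in it. Then $\pi(t)\notin X$ for all $t\in X$.

For each $i\in\pi(X)$, list the sinks $t_1,t_2,\dots$ of~$X$ with $\pi(t_j)=i$ in the order in which the vertices~$v_{t_j}$ appear on~$P_i$, breaking ties arbitrarily. For every odd~$j$ we form two paths to~$t_j$. One is $P_{t_j}$. The other is defined as follows.
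\begin{itemize}\itemsep0ex
\item If $j=1$, follow $P_i$ up to~$v_{t_1}$ and then follow~$Q_{t_1}$.
\item If $j\ge3$, follow $P_{t_{j-1}}$ up to~$v_{t_{j-1}}$, then $P_i$ up to~$v_{t_j}$, and then~$Q_{t_j}$.
\end{itemize}
Let $Y$ be the set of sinks with an odd index in their list. Let $f$ be the flow that sends $\frac78u$ along each of these $2|Y|$ paths. Its demands are $\frac74u\ge\frac32u'$, where $u'\coloneqq(1+2\varepsilon)u$. Apply Lemma~\ref{lem:lanes} to~$f$ with unit~$u'$ and $\sigma=u'/2$. This gives a $u'$-shift~$f'$ of~$f$, a set $Y'\subseteq Y$ with $|Y'|\ge|Y|-6p$, and paths~$R_t$ with $u'\sum_{t\in Y'}R_t\le f'$. The procedure returns these paths and
\[
z^3\coloneqq z^2-f+f' .
\]

\subsection{Analysis of the extraction procedure}

\begin{lemma}\label{lem:step2}
The vector $z^2$ is a $\frac98u$-shift of~$z^1$ with $z^2\ge\frac78u\sum_{t\in J}P_t$. At least $\frac34|J|-4p$ sinks are good. If $t$ is good, then $z^2_a\ge d_t$ on all arcs~$a$ of~$Q_t$.
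\end{lemma}

\begin{proof}
Write $h=h(r')$. For an arc~$a$ of~$T$, the value~$h_a$ is, up to sign, the sum of $\rho_t-\rho'_t$ over the sinks below~$a$. These sinks are consecutive in the depth-first order. Whole groups contribute zero, and at most two groups are included only in part. The total demand of a group is at most $16\varepsilon u=u/16$, both in~$r$ and in~$r'$. Hence $|h_a|\le u/8$.

Since $h$ vanishes outside the lanes, we get $z^2\ge\frac78u\sum_tP_t\ge0$. The flow~$z^2$ has the supplies of~$z^1$, and its demand at $t\in J$ is $u+(\rho_t-\rho'_t)+\rho'_t=d_t$. It uses no new arcs and differs from~$z^1$ by at most $u+u/8$. Its cost is at most that of~$z^1$ because $r\in\mathcal R$.

If $t$ is good, the pendant path~$Q_t$ belongs to~$T$ and $h$ equals~$\rho_t$ on it. Thus $z^2_a\ge u+\rho_t=d_t$ on~$Q_t$.

To count the good sinks, merge the sinks of each group into one vertex. Call the active sources and the merged vertices \emph{special}. There are at most $2p+|J|/8$ special vertices. Call an arc \emph{loose} if $r'_a$ is not a multiple of~$u$. The loose arcs form a forest in the merged digraph, since otherwise the vertex~$r'$ of~$\mathcal R$ could be perturbed in both directions along a cycle.

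By conservation, every leaf of this forest is special. The average degree in a forest is below two, and all its other vertices have degree at least two. So the degrees of the special vertices sum to at most $2(2p+|J|/8)$. The arc entering a sink $t\in J$ carries $\rho'_t\le u/16$, so it is loose unless $t$ is good. Hence at most $4p+|J|/4$ sinks of~$J$ are not good.
\end{proof}

\begin{lemma}\label{lem:class}
The vector $z^3$ is a $4u$-shift of~$z$. Moreover, $\sum_{t\in Y'}d_tR_t\le z^3$ and $|Y'|\ge k/8-103p$.
\end{lemma}

\begin{proof}
The paths formed in Step~3 use each lane~$P_t$ with $t\in X$ at most once. From each lane~$P_i$ with $i\notin X$ they use arc-disjoint subpaths. Apart from this, they only use a second copy of~$Q_t$ for each $t\in Y$. By Lemma~\ref{lem:step2}, we thus have $f\le z^2$ on every arc outside the tails~$Q_t$ with $t\in Y$. On such arcs,
\[
z^3\ \ge\ f'\ \ge\ u'\sum_{t\in Y'}R_t\ \ge\ \sum_{t\in Y'}d_tR_t .
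\]

Now consider a tail~$Q_t$ with $t\in Y$. The flows $f$ and~$f'$ use only arcs of lanes and have the same demand at~$t$. As $Q_t$ is pendant, they agree on~$Q_t$, and no path~$R_{t'}$ with $t'\ne t$ uses an arc of~$Q_t$. On this tail we have $z^3=z^2\ge d_t$ by Lemma~\ref{lem:step2}.

This proves the claimed inequality and, with it, $z^3\ge0$. So $z^3$ is a $u'$-shift of~$z^2$, and the three shifts add up to $u+\frac98u+u'\le4u$. Finally, $X$ contains at least a third of the good sinks and $|Y|\ge|X|/2$. Therefore
\[
|Y'|\ \ge\ \tfrac16\bigl(\tfrac34|J|-4p\bigr)-6p\ \ge\ \tfrac18(k-768p)-7p\ =\ k/8-103p.\qedhere
\]
\end{proof}

We now allow arbitrary demands. Set $B\coloneqq3\cdot10^6$.

\begin{lemma}\label{lem:extract}
Let $z\ne0$ be a flow with demands $d_t\le1$ in which every active source has supply at least~$B$. One can compute a $1032$-shift~$z'$ of~$z$, a set~$I$ of sinks with $\sum_{t\in I}d_t\ge|z|/10$, and source--$t$ paths~$R_t$ with $\sum_{t\in I}d_tR_t\le z'$.
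\end{lemma}

\begin{proof}
Let $p$ be the number of active sources, and let $\theta\coloneqq(1+\varepsilon)/(1+2\varepsilon)=257/258$. We ignore the sinks with $d_t\le1/|S^-|$, whose total demand is at most~$1$. Put every other sink into the class $i\ge0$ with $\theta^{i+1}<d_t\le\theta^i$, and let $k_i$ be the size of class~$i$. Decompose $z$ into paths, and let $z_i$ collect those that end in class~$i$.

Apply the extraction procedure to each~$z_i$, with unit $u_i\coloneqq\theta^i/(1+2\varepsilon)$. By Lemma~\ref{lem:class}, the shifts add up to at most $4\sum_i\theta^i\le1032$. The sinks that obtain a path have total demand at least
\[
\sum_i\theta^{i+1}\Bigl(\frac{k_i}8-103p\Bigr)\ \ge\ \frac\theta8\bigl(|z|-1\bigr)-103\cdot257\,p\ \ge\ \frac{|z|}9-26472\,p\ \ge\ \frac{|z|}{10},
\]
where the last step uses $|z|\ge Bp$.
\end{proof}

\section{The rounding algorithm for unsplittable transshipments}\label{sec:algorithm}

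\subsection{Description of the algorithm}

Algorithm~\ref{alg} alternates between two operations. It sets aside the flow of all sources whose supply has become small, and it applies Lemma~\ref{lem:extract} to the rest. The flows set aside are called \emph{blocks}. At the end, each source--sink pair in a block is given a single path by randomized rounding~\cite{RT87}, which we derandomize with conditional expectations~\cite{Rag88}. The initial shift creates the slack in cost that this last step needs. This device is due to Linhares and Swamy~\cite{LS18} and Swamy et al.~\cite{STVZ26}.

\begin{algorithm}[ht]
\caption{Rounding a $b$-transshipment $x$}\label{alg}
\begin{algorithmic}[1]
\State Compute a cheapest $1$-shift $x^*$ of $x$ by linear programming; set $z\coloneqq x^*$
\While{$z\ne0$}
\State Decompose $z$ into paths; let $w$ collect those from sources with supply below $B$ in $z$
\State Store $w$ as a block; set $z\coloneqq z-w$
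\If{$z\ne0$}
\State Apply Lemma~\ref{lem:extract} to $z$, whose demands are denoted by $d_t$
\State \emph{Fix} the path $R_t$ with value $d_t$ for each $t\in I$; set $z\coloneqq z'-\sum_{t\in I}d_tR_t$
\EndIf
\EndWhile
\State Split each block into flows $w^{st}$ as in Lemma~\ref{lem:block}
\State Replace each nonzero $w^{st}$ by one $s$--$t$ path of value $|w^{st}|$, as in the proof of Theorem~\ref{thm:main}\label{line:round}
\State \Return the fixed paths together with the paths chosen in line~\ref{line:round}
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of the algorithm}

Each application of Lemma~\ref{lem:extract} reduces $|z|$ by at least a tenth. Once $|z|<B$, all of~$z$ becomes a block. The number of iterations is therefore
\[
N=O\bigl(\log(2+d_{\tot})\bigr).
\]
Let $x'$ be the sum of all blocks and all fixed paths with their values. Then $x'$ is a $1032N$-shift of~$x^*$.

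\begin{lemma}\label{lem:unsplittable}
However the paths in line~\ref{line:round} are chosen, the output is an unsplittable $b$-transshipment.
\end{lemma}

\begin{proof}
Line~\ref{line:round} does not change the supplies and demands of~$x'$, so the output is a $b$-transshipment. The supplies and demands of~$z$ never increase. A source that is active in a block has no supply in~$z$ afterwards, so it is active in only one block. A sink that receives a fixed path has no demand in~$z$ afterwards, so it receives only one fixed path.

It remains to rule out that a pair $(s,t)$ has both a fixed path and a path from a block. Suppose that an $s$--$t$ path is fixed in iteration~$i$. Then $s$ is inactive in the first $i$~blocks, and $t$ is inactive in all later ones.
\end{proof}

The next lemma will bound the variance of the rounding in a block. The bound does not depend on how much flow an arc carries.

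\begin{lemma}\label{lem:block}
Let $w$ be a flow with supplies at most~$B$ and demands at most~$1$. One can compute $s$--$t$ flows~$w^{st}$, for $s\in S^+$ and $t\in S^-$, that sum to~$w$ and satisfy
\[
\sum_{s,t}|w^{st}|\,w^{st}_a\le B\qquad\text{for all arcs }a.
\]
\end{lemma}

\begin{proof}
Assume $w\ne0$. Start a random walk at a source chosen in proportion to its supply. Leave each vertex along an arc chosen in proportion to its flow, until a sink is reached. By induction along a topological order, the walk uses arc~$a$ with probability $w_a/|w|$. Define
\[
w^{st}_a\coloneqq|w|\cdot\Pr[\text{the walk starts at $s$, uses $a$, and ends at $t$}].
\]
These are $s$--$t$ flows that sum to~$w$, and they can be computed by dynamic programming.

Fix an arc~$a$ with $w_a>0$. Given that the walk uses~$a$, its start and its end are independent. Hence $w^{st}_a=\alpha_s\omega_t$, where
\[
\alpha_s\coloneqq\Pr[\text{starts at }s\mid\text{uses }a]\qquad\text{and}\qquad\omega_t\coloneqq|w|\cdot\Pr[\text{uses $a$ and ends at }t].
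\]
Here $\omega_t$ is at most the demand of~$t$, so $\omega_t\le1$. Also, $\sum_t|w^{st}|$ is the supply of~$s$. It follows that
\[
\sum_{s,t}|w^{st}|\,w^{st}_a\ \le\ \sum_s\alpha_s\sum_t|w^{st}|\ \le\ B.\qedhere
\]
\end{proof}

We can now state and prove the main result, without the scaling assumption.

\begin{theorem}\label{thm:main}
Let $D=(V,A)$ be an acyclic digraph, let $c\in\mathbb{R}^A$, and let $x$ be a $b$-transshipment. There is an unsplittable $b$-transshipment~$y$ with
\[
c^\top y\le c^\top x\qquad\text{and}\qquad x_a-K d_{\max}\le y_a\le x_a+K d_{\max}\quad\text{for all }a\in A,
\]
where $K$ does not depend on~$c$ and
\[
K=O\Bigl(\log\bigl(2+d_{\tot}/d_{\max}\bigr)+\min\bigl\{|S^+|,\ \log|A|\bigr\}\Bigr).
\]
For rational input, Algorithm~\ref{alg} computes $y$ deterministically in polynomial time.
\end{theorem}

Since $d_{\tot}/d_{\max}\le|S^-|\le|A|$, we have $K=O(\log|A|)$ whenever $|A|\ge2$.

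\begin{proof}
We keep the conventions of Section~\ref{sec:doubling}, so $d_{\tot}\ge d_{\max}=1$. By Lemma~\ref{lem:unsplittable}, it remains to choose the paths in line~\ref{line:round}. Let $j$ range over the nonzero flows $w^j=w^{st}$ of all blocks. Decompose each~$w^j$ into at most $m$~paths. Independently for each~$j$, pick one of them with probability proportional to its value, and send $|w^j|\le1$ along it. Let $y$ be the resulting random transshipment. Then $\E y=x'$.

\emph{Deviation.} Let $Z_{j,a}$ be the flow that $j$ now sends on~$a$, minus~$w^j_a$. Then $\E Z_{j,a}=0$, $|Z_{j,a}|\le1$, and $\E Z_{j,a}^2\le|w^j|\,w^j_a$. There are at most $N$~blocks, so Lemma~\ref{lem:block} gives $\sum_j\E Z_{j,a}^2\le BN$. Define
\[
U\coloneqq\sum_{a}\ \sum_{\tau\in\{-1,1\}}\ \prod_j\bigl(1+\tau Z_{j,a}+Z_{j,a}^2\bigr).
\]
Using $e^\xi\le1+\xi+\xi^2$ for $|\xi|\le1$, and then independence, we obtain
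\begin{equation}\label{eq:U}
\exp\bigl(\|y-x'\|_\infty\bigr)\le U\qquad\text{and}\qquad\E U\le2m\,e^{BN}.
\end{equation}

\emph{Cost.} Let $\Gamma\coloneqq c^\top x-c^\top x^*\ge0$. As $x'$ is a shift of~$x^*$, we have $\E\,c^\top y\le c^\top x-\Gamma$. Every outcome~$y$ uses only arcs used by~$x$ and satisfies $\|y-x\|_\infty\le d_{\tot}$. So the flow $x+(y-x)/d_{\tot}$ is either more expensive than~$x$ or a $1$-shift of~$x$. In both cases it costs at least~$c^\top x^*$, which means
\begin{equation}\label{eq:cost}
c^\top y-c^\top x\ge-\Gamma d_{\tot}\qquad\text{for every outcome }y.
\end{equation}

\emph{Choice of the paths.} If $\Gamma>0$, consider
\[
\Theta\coloneqq\frac{c^\top y-c^\top x}{\Gamma}+\frac{U}{\E U},
\]
which has $\E\Theta\le0$. Conditional expectations of~$\Theta$ can be evaluated exactly, because $U$ is a sum of products of independent factors. Choosing the paths one at a time, we thus find an outcome with $\Theta\le0$. It satisfies $c^\top y\le c^\top x$ since $U>0$, and $U\le d_{\tot}\,\E U$ by~\eqref{eq:cost}.

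If $\Gamma=0$, then~\eqref{eq:cost} and $\E\,c^\top y\le c^\top x$ force $c^\top y=c^\top x$ for every outcome. The same method then finds an outcome with $U\le\E U$.

In either case,~\eqref{eq:U} yields $\|y-x'\|_\infty\le BN+\ln(2m\,d_{\tot})$. The blocks have total size at most $B|S^+|$, so we also have $\|y-x'\|_\infty\le B|S^+|$. Altogether,
\[
\|y-x\|_\infty\ \le\ 1+1032N+\min\bigl\{B|S^+|,\ BN+\ln(2m\,d_{\tot})\bigr\},
\]
which is of the stated order.

\emph{Running time.} Each iteration treats $O(\log(2+|S^-|))$ demand classes, with one linear program and two applications of Lemma~\ref{lem:lanes} per class. Greedy path decompositions introduce no new denominators. Neither do the vertices of~$\mathcal R$, beyond those of~$r$ and~$u$, since $\mathcal R$ is a network flow polytope. Each iteration thus adds only polynomially many bits to the common denominator, and the total running time is polynomial.
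\end{proof}

\subsection{Further observations}

\paragraph{A single source.}
With one source, the bound does not depend on the size of the digraph.

\begin{corollary}
Every single source flow~$x$ with $k\ge2$ sinks in an acyclic digraph can be rounded in polynomial time to an unsplittable flow~$y$ of no greater cost with $|y_a-x_a|=O(d_{\max}\log k)$ for all arcs~$a$.
\end{corollary}

\paragraph{Convex combinations.}
Because the theorem holds for all cost vectors, it also describes~$x$ exactly.

\begin{corollary}
Every $b$-transshipment~$x$ in an acyclic digraph is a convex combination of unsplittable $b$-transshipments~$y$ with $\|y-x\|_\infty\le Kd_{\max}$.
\end{corollary}

\begin{proof}
The set of such vectors~$y$ is a finite union of polytopes, one for each choice of at most one path per pair. If $x$ were outside its convex hull, some~$c$ would satisfy $c^\top y>c^\top x$ on the whole set. This contradicts Theorem~\ref{thm:main}.
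\end{proof}

\paragraph{Capacities.}
Consider an arbitrary digraph with nonnegative costs and with capacities that admit a fractional transshipment. Some cheapest feasible transshipment has acyclic support. Rounding it gives an unsplittable transshipment that costs no more than the fractional optimum and exceeds each capacity by $O(d_{\max}\log|A|)$. In particular, the congestion is $1+o(1)$ as soon as all capacities are $\omega(d_{\max}\log|A|)$.

\begin{remark}
As in~\cite{DMS26}, one may reverse all arcs. In the bound $O(d_{\max}\log|A|)$, the maximum demand can therefore be replaced by the maximum supply if that is smaller.
\end{remark}

\section{Conclusion and open problems}\label{sec:conclusion}

Upper bounds, lower bounds, and costs can be respected together in every acyclic digraph, up to a deviation of $O(d_{\max}\log|A|)$. The known counterexamples only show that the factor in front of~$d_{\max}$ must exceed~$1$. We have not been able to close this gap.

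\begin{question}
Does Theorem~\ref{thm:main} hold with an absolute constant~$K$?
\end{question}

Our logarithm comes from the $N$~iterations, whose errors may add up on the same arc, and, for many sources, from the final randomized rounding. A positive answer would give a constant bound for the weighted carpooling problem~\cite{LR26,BLRT26}. This is a single source special case for which $O(\sqrt{\log n})$, with $n$~jobs, is the best bound we know of~\cite{BRS22}.

Two intermediate questions also remain. One is whether the sharp upper bound~\eqref{eq:dms} is compatible with a lower bound of $x_a-O(d_{\max}\log|A|)$. The other concerns structure. The algorithm of~\cite{DMS26} routes each sink confluently and uses at most $|S^++S^-|$-many paths, namely $|S^+|+|S^-|-1$, whereas our rounding of the blocks guarantees neither property. It would be interesting to obtain both together with a logarithmic deviation.

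\end{document}
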